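\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathrm{RHom}}
\newcommand{\stHom}{\underline{\mathrm{Hom}}}
\newcommand{\Endo}{\mathrm{End}}
\newcommand{\stEndo}{\underline{\mathrm{End}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\thick}{\operatorname{thick}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\stMod}{\underline{\mathrm{Mod}}\mbox{-}}
\newcommand{\stLrp}{\underline{\mathrm{Lrp}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bA}{\mathbb{A}}
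\newcommand{\z}{\mathfrak{z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfm}{\mathbf{m}}

\newtheorem{therm}{Theorem}[section]
\newtheorem{defin}[therm]{Definition}
\newtheorem{propos}[therm]{Proposition}
\newtheorem{lemma}[therm]{Lemma}
\newtheorem{coro}[therm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Periodic stable twists for self-injective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T\cong\Omega T$ be a module over a symmetric algebra. We show that if the stable endomorphism algebra of $T$ is twisted periodic, then there is a stable auto-equivalence of Morita type that twists along $T$. The same construction extends the spherical and $\mathbb{P}^n$ stable twists of Dugas to all twisted periodic endomorphism algebras, with no commutation hypothesis. It also covers the setting of Li and Liu, and it works in derived categories of dg algebras. By deforming a spherical stable twist, we obtain an exotic stable auto-equivalence for every local symmetric algebra of quaternion type.
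\end{abstract}

\maketitle

\section{Introduction}

Stable equivalences between self-injective algebras are much harder to produce than derived equivalences, because nothing like tilting theory is available for them. Most known examples are induced by derived equivalences. The classical exceptions come from modular representation theory. Tensoring with an endo-trivial module is an auto-equivalence of the stable category of a $p$-group, and it comes from a derived equivalence only when the module is a syzygy of the trivial module.

Dugas \cite{Dug} found analogues of these functors that need no Hopf structure. Let $A$ be an elementary local symmetric algebra, free on both sides over a subalgebra $R=k[x]\cong k[t]/(t^m)$, and let $T=A/xA$. If $\stEndo_A(T)\cong k[\psi]/(\psi^2)$, then the cone of $A\otimes_RA\to A$ induces a stable auto-equivalence \cite[Theorem 5.4]{Dug}. If $\stEndo_A(T)\cong k[\psi]/(\psi^{l+1})$ and $\psi$ is given by an element commuting with $x$, then a double cone does so \cite[Theorem 6.2]{Dug}. These functors are modeled on the twists of Seidel and Thomas \cite{ST} and of Huybrechts and Thomas \cite{HT}.

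The most general result of this kind that we know is due to Li and Liu \cite[Theorem 3.5]{LL}. They allow arbitrary symmetric algebras $R\subset A$, and replace $k[\psi]/(\psi^{l+1})$ by a subalgebra of $A$ that centralizes $R$ and has a periodic free bimodule resolution. They recover the equivalences given by endo-trivial modules for all $p$-groups except the generalized quaternion groups.

Three problems are raised in \cite[\S7.4]{Dug}. The first is to attach stable auto-equivalences to modules with periodic endomorphism algebras, as Grant \cite{Gra} did for projective modules in the derived category. The second is to find one construction behind all these twists. The third is to treat the algebras of quaternion type. We address all three.

Call a finite-dimensional algebra $E$ \emph{twisted $n$-periodic} if $\Omega^n_{E^e}(E)$ is an invertible bimodule, where $n\geq1$. Our first result involves no subalgebra of $A$.

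\begin{therm}[cf. Theorem \ref{main} and Corollary \ref{intrinsic}]
Let $A$ be a symmetric algebra, let $T\cong\Omega T$ be a non-projective module, and let $E=\stEndo_A(T)$. For each $n\geq1$ there is a left-right projective bimodule $Q_n$, obtained from $A$ by $n$ cones that follow the minimal bimodule resolution of $E$, such that $-\otimes_AQ_n$ is the identity on $T^\perp$. This functor is a stable auto-equivalence if and only if $E$ is twisted $n$-periodic. In that case it is of Morita type and takes $\add T$ onto $\add T[n]$.
\end{therm}

Any periodic module gives such a $T$, namely the sum of its syzygies. The theorem is the case $m=2$ of a statement about bimodules over $k[x]/(x^m)$ and a self-injective algebra. In the original setting of Dugas, that statement takes the following form.

\begin{therm}[cf. Corollary \ref{local}]
Let $A$ be an elementary local symmetric algebra, free on both sides over $R=k[x]\cong k[t]/(t^m)$, and let $T=A/xA$. If $\stEndo_A(T)$ is twisted $n$-periodic, then $A$ has a stable auto-equivalence of Morita type that takes $T$ to $T[n]$ and is the identity on the modules that are free over $R$.
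\end{therm}

Thus the endomorphism algebra need not lift to $A$, and nothing has to commute with $x$. These twists have infinite order modulo derived equivalences whenever the simple module has complexity greater than $2$ (Proposition \ref{nontrivial}). For an arbitrary self-injective algebra $R$ we obtain twists under a stable form of the commutation hypothesis, which is implied by the hypotheses of Li and Liu (Theorem \ref{central}). Some such hypothesis is necessary for the construction as soon as $R$ has two generators (Proposition \ref{counter}). The method also gives periodic twists in the derived category of any dg algebra (Theorem \ref{dg}).

For quaternion type we use a different idea. These algebras are deformations of dihedral algebras, and the spherical stable twist survives the deformation.

\begin{therm}[cf. Theorem \ref{quat}]
Let $A$ be a basic local symmetric algebra of quaternion type and dimension $4q$ over an algebraically closed field of any characteristic. Then $A$ has a stable auto-equivalence of Morita type that takes the simple module to a module of dimension $2q-1$. It is not induced by a derived equivalence. For a generalized quaternion group in characteristic $2$, the image of the simple module is an exotic endo-trivial module.
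\end{therm}

Section 2 contains a criterion for equivalence and a lemma that realizes projective resolutions by triangles. In Section 3 we discuss left-right projective bimodules, which we allow to be infinite-dimensional. Section 4 supplies the replacement for the commutation hypothesis, and the twists are constructed in Section 5. Section 6 treats quaternion type, and Section 7 gives examples and questions.

Throughout, $k$ is a perfect field and $D=\Hom_k(-,k)$. Algebras are finite-dimensional, except for dg algebras and the auxiliary rings that we introduce explicitly. The algebra $A$ has no simple blocks. Modules are right modules, and morphisms are composed from right to left.

\section{Equivalences of triangulated categories}

Let $\T$ be a triangulated category with coproducts, and let $T$ be a compact object. We write $\add T$ (resp.\ $\Add T$) for the summands of finite (resp.\ arbitrary) coproducts of copies of $T$. We write $\thick T$ and $\Loc T$ for the thick and localizing subcategories generated by $T$, and put
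$$T^\perp=\{L\mid \T(T[i],L)=0\mbox{ for all }i\in\mathbb Z\}.$$
By \cite{Nee}, every object $M$ lies in a triangle $M'\to M\to M''\to$ with $M'\in\Loc T$ and $M''\in T^\perp$, and the compact objects in $\Loc T$ are those of $\thick T$. The functor $\T(T,-)$ is an equivalence from $\Add T$ to the projective modules over $\Endo(T)$.

\begin{defin}
An exact endofunctor $Y$ of $\T$ is {\bf supported on $T$} if $YL=0$, $YM\in\Loc T$ and $\T(L,YM)=0$ for all $L\in T^\perp$ and $M\in\T$. A bimodule is supported on $T$ if its tensor functor is.
\end{defin}

The bimodules supported on $T$ are closed under shifts and cones. The following is a variant of the spanning class argument used in \cite{Bri,Gra,Dug}.

\begin{propos}\label{criterion}
Let $\Phi$ be an exact endofunctor of $\T$ preserving coproducts, and let $\varepsilon:1\to\Phi$ be a natural transformation. Assume that there are triangles $YM\to M\stackrel{\varepsilon_M}{\longrightarrow}\Phi M\to$, where $Y$ is supported on $T$. If $\thick\Phi T=\thick T$ and $\Phi$ is bijective on $\T(T,T[i])$ for all $i$, then $\Phi$ is an equivalence.
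\end{propos}

\begin{proof}
Since $T$ and $\Phi T$ are compact, the usual d\'evissage shows that $\Phi$ restricts to an auto-equivalence of $\Loc T$. For $L\in T^\perp$ the map $\varepsilon_L$ is invertible.

Let $N\in\Loc T$. The map $\T(N,M)\to\T(\Phi N,\Phi M)$ is bijective for $M\in\Loc T$, and both sides vanish for $M\in T^\perp$. So it is bijective for all $M$. Now let $L\in T^\perp$. The composite
$$\T(L,M)\stackrel{\Phi}{\longrightarrow}\T(\Phi L,\Phi M)\stackrel{\circ\varepsilon_L}{\longrightarrow}\T(L,\Phi M)$$
is $\T(L,\varepsilon_M)$, which is bijective because $\T(L,YM[i])=0$ for all $i$. The five lemma now shows that $\Phi$ is fully faithful. Its essential image is a triangulated subcategory containing $\Loc T$ and $T^\perp$, so it is all of $\T$.
\end{proof}

We build $\Phi$ by a form of Adams resolution (cf.\ \cite{Chr}). Let $\B$ be another triangulated category with coproducts, and let $W\mapsto T\otimes W$ be an exact functor $\B\to\T$ preserving coproducts. Put
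$$E=\Endo(T),\qquad \W=\{W\in\B\mid T\otimes W\in\Add T\},\qquad H(W)=\T(T,T\otimes W).$$
If $g$ is a morphism in $\W$ and $H(g)$ is onto, then $T\otimes g$ is a split epimorphism. Hence the fibre of $g$ lies in $\W$, and $H$ takes it to $\ker H(g)$. Dually, if $H(g)$ is a split monomorphism of $E$-modules, then the cone of $g$ lies in $\W$ and $H$ takes it to the cokernel.

Suppose that $E\to\Gamma$ is a ring homomorphism, and that the right action of $E$ on $H(W)$ extends to an action of $\Gamma$, naturally in $W\in\W$. We call $U\in\W$ {\bf free} if $H(U)$ is a free $\Gamma$-module on one element $z$, and every element of every $H(W)$ with $W\in\W$ is the image of $z$ under a morphism $U\to W$.

\begin{lemma}\label{realize}
Let $U$ be free, let $W\in\W$, and let $\pi:P\to H(W)$ be an epimorphism of $\Gamma$-modules. Assume that $P$ is projective over $E$ and has projective dimension at most $1$ over $\Gamma$. Then there is a triangle $W'\to Z\to W\to W'[1]$ with $W',Z\in\W$, which $H$ takes to
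$$0\to\ker\pi\to P\to H(W)\to0,$$
and in which $Z$ is the cone of a morphism between coproducts of copies of $U$.
\end{lemma}

\begin{proof}
By the Eilenberg swindle there is an exact sequence $0\to\Gamma^{(I)}\stackrel{\alpha}{\to}\Gamma^{(J)}\stackrel{\beta}{\to}P\to0$. Since $T$ is compact, $H(U^{(J)})=\Gamma^{(J)}$. Choose $g:U^{(J)}\to W$ with $H(g)=\pi\beta$. Its fibre $W''$ lies in $\W$, and $H(W'')=\ker\pi\beta$ contains the image of $\alpha$. So there is a morphism $U^{(I)}\to W''$ whose composite $f$ with $W''\to U^{(J)}$ satisfies $H(f)=\alpha$ and $gf=0$.

Let $Z$ be the cone of $f$. As $\alpha$ splits over $E$, we have $Z\in\W$ and $H(Z)=P$. The morphism $g$ factors through a morphism $Z\to W$, which must induce $\pi$. Take $W'$ to be its fibre.
\end{proof}

The lemma has a graded version with the same proof. There $E$ and $H(W)$ consist of the morphisms of all degrees, and $\Add T$ and the coproducts of copies of $U$ are allowed to involve shifts. This already gives the derived case.

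\begin{therm}\label{dg}
Let $\cA$ be a dg algebra and let $T$ be a perfect dg module with finite-dimensional total cohomology. Put $T^*=\RHom_{\cA}(T,\cA)$, and assume that $DT\in\thick T^*$; for instance, $T$ may be a Calabi--Yau object. Let $E=\bigoplus_i\Hom(T,T[i])$. If the graded bimodule $\Omega^n_{E^e}(E)$ is invertible, then there is a bimodule inducing an auto-equivalence $\Phi$ of $D(\cA)$, which is the identity on $T^\perp$ and satisfies $\bigoplus_i\Hom(T,\Phi T[i-n])\cong\Omega^n_{E^e}(E)$.
\end{therm}

\begin{proof}
Take $\B=D(\cA^e)$, with derived tensor products, and put $\Gamma=E^e$ and $U=T^*\otimes_kT$. Then $H(U)=E\otimes_kE$ and $\RHom_{\cA^e}(U,W)\cong\RHom_{\cA}(T,T\otimes W)$, so $U$ is free.

Let $V$ be a graded vector space and $L\in T^\perp$. Then $L\otimes T^*=0$, hence $L\otimes DT=0$, and hence $\RHom(L,V\otimes_kT)\cong\Hom_k(L\otimes DT,V)=0$. It follows that all coproducts of shifts of $U$ are supported on $T$.

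Starting from $W_0=\cA$, apply Lemma \ref{realize} to the minimal resolution of $E$. This gives triangles $W_{i+1}\to Z_i\to W_i\to W_{i+1}[1]$ with $H(W_i)=\Omega^i_{E^e}(E)$. The fibre of the composite $\cA\to W_n[n]$ is supported on $T$. Since $H(W_n)$ is invertible, $T\otimes W_n$ generates $\thick T$, and $E$ maps isomorphically to its graded endomorphism algebra. Proposition \ref{criterion} applies to $\Phi=-\otimes W_n[n]$.
\end{proof}

The hypothesis covers spherical objects, $\mathbb P^n$-objects, and the projective modules of \cite{Gra}. No formality of $\RHom(T,T)$ is required. For related results see \cite{BPP} on exceptional cycles and \cite{MW} on $\mathbb P$-twists without formality.

\section{Left-right projective bimodules}

Let $R$ and $A$ be self-injective algebras. We write $\stMod A$ for the stable category of all $A$-modules. It is triangulated with $[1]=\Omega^{-1}$, and its compact objects are the finite-dimensional modules, up to stable isomorphism \cite{Ric}. A bimodule is \emph{left-right projective} if it is projective on each side. The left-right projective $(R,A)$-bimodules of arbitrary dimension form a localizing subcategory $\stLrp(R,A)$ of $\stMod(R^{\op}\otimes_kA)$.

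A module is \emph{reduced} if it has no nonzero projective summand, or equivalently if the socle of the algebra annihilates it. Every module is the sum of a reduced module and a projective one. A map between reduced modules that factors through a projective has image in the radical. Hence a stable isomorphism between reduced modules is an isomorphism. The next argument is due to Linckelmann \cite{Lin}.

\begin{lemma}\label{reduced}
Let $V$ be a reduced left-right projective $(R,A)$-bimodule. Then $S\otimes_RV$ is reduced for every simple $R$-module $S$. If these modules are all stably finite-dimensional, then $V$ is finite-dimensional. If they are all projective, then $V=0$.
\end{lemma}

\begin{proof}
The socle of $R^{\op}\otimes_kA$ contains $\soc R\otimes_k\soc A$. So $\soc A$ annihilates $(\soc R)V\cong\soc R\otimes_RV$. Every simple module is a summand of $\soc R$, which proves the first claim. The others follow by applying it to $V/(\rad R)V$.
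\end{proof}

\begin{coro}\label{morita}
If $Q\in\stLrp(A,A)$ induces an auto-equivalence of $\stMod A$, then its reduced part is finite-dimensional and induces a stable equivalence of Morita type.
\end{coro}

\begin{proof}
An equivalence preserves compact objects, so we may assume that $Q$ is finite-dimensional. Put $Q^*=\Hom_A(Q_A,A)$. The unit $A\to Q\otimes_AQ^*$ and the counit $Q^*\otimes_AQ\to A$ become stable isomorphisms on tensoring with any simple module. Their cones are therefore projective by Lemma \ref{reduced}.
\end{proof}

Now fix a finite-dimensional left-right projective $(R,A)$-bimodule $X$, and put
$$X^*=\Hom_A(X,A),\qquad F=-\otimes_RX,\qquad G=-\otimes_AX^*,\qquad T=F(R/\rad R).$$
The bimodules $X^*$ and $\Hom_R(X,R)$ are left-right projective. On stable categories, $F$ has right adjoint $G$ and left adjoint $G'=-\otimes_A\Hom_R(X,R)$. For an $(A,A)$-bimodule $W$ put $W^\natural=X\otimes_AW\otimes_AX^*$. There is also an adjunction
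\begin{equation}\label{adj}
\stHom_{A^e}(X^*\otimes_RV\otimes_RX,\,W)\cong\stHom_{R^e}(V,W^\natural).
\end{equation}
Let $\nu$ be the Nakayama functor of $A$. The condition $\nu T\in\add T$, which we impose from now on, is automatic when $A$ is symmetric.

\begin{lemma}\label{support}
For every $V\in\stLrp(R,R)$, the bimodule $X^*\otimes_RV\otimes_RX$ is supported on $T$.
\end{lemma}

\begin{proof}
An $R$-module is projective if it has no nonzero stable maps from simple modules, and also if it has none to simple modules. Let $L\in T^\perp$. By adjunction $GL=0$ in $\stMod R$. Since $\nu$ is an equivalence, $\add\nu T=\add T$. Auslander--Reiten duality $D\stHom_A(T,L)\cong\stHom_A(L,\nu T[-1])$ holds for arbitrary $L$, and it gives $\stHom_A(L,T)=0$. Hence $G'L=0$, and so $\stHom_A(L,FN)=0$ for every $N$. Finally $FN\in\Loc T$, because $R/\rad R$ generates $\stMod R$. The functor in question is $M\mapsto F(GM\otimes_RV)$, and the lemma follows.
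\end{proof}

\section{Set up and preliminary results}

In this section $R=k[x]/(x^m)$ with $m\geq2$, so that $T=k\otimes_RX$. We assume that $GT$ is \emph{stably semisimple}, that is, isomorphic in $\stMod R$ to a semisimple module. This is automatic if $m=2$. We use the notation of Lemma \ref{realize} with $\B=\stLrp(A,A)$, so that
$$E=\stEndo_A(T),\qquad H(W)=\stHom_A(T,T\otimes_AW).$$
Here $H(W)$ is an $E$-bimodule, with $e\in E$ acting on the left by $e\otimes W$.

When $E$ lifts to the centralizer of $x$, the bimodule $X^*\otimes_RX$ plays the role of $E\otimes_kE$. In general we must also record the difference between the left and right actions of $x$. It turns out to be a single invertible operator, subject to no relations.

Let $\V$ be the class of $V\in\stLrp(R,R)$ for which $k\otimes_RV$ is stably semisimple, and put $\omega(V)=\stHom_R(k,k\otimes_RV)$. Let $\xi_R\in\Ext^1_R(k,k)$ be the class of $0\to k\stackrel{x}{\to}R/x^2R\to k\to0$. For $V\in\V$, the map $v\mapsto v\xi_R$ is a bijection from $\omega(V)$ to $\Ext^1_R(k,k\otimes_RV)$. So we can define an operator $s$ on $\omega(V)$, natural in $V$, by
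$$(\xi_R\otimes V)\,v=s(v)\,\xi_R .$$
Let $R_\infty=R[u,u^{-1}]$, where $R$ acts on the left by multiplication and $x$ acts on the right as $xu$. This bimodule is free on both sides. It lies in $\V$, and $\omega(R_\infty)=k[u,u^{-1}]$.

\begin{lemma}\label{operator}
For $V\in\V$ the operator $s$ is bijective, and each $v\in\omega(V)$ is the image of $1$ under a bimodule map $R_\infty\to V$. On $\omega(R_\infty)$, the operator $s$ is multiplication by $u$.
\end{lemma}

\begin{proof}
We may assume that $V$ is reduced. By Lemma \ref{reduced}, $V/xV$ is semisimple. Thus $\omega(V)=V/xV$ and $Vx\subseteq xV$. As $V$ is free on the left, there is a left $R$-linear map $\tilde s:V\to V$ with $vx=x\tilde s(v)$ for all $v$. The class $\xi_R\otimes V$ is that of
$$0\to V/xV\stackrel{x}{\to}V/x^2V\to V/xV\to0.$$
Pulling it back along $v$ shows that $\tilde s$ induces $s$ on $V/xV$. In particular this proves the last claim.

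Since $V$ is also free on the right,
$$\ker(x\tilde s)=x^{m-1}\tilde s^{\,m-1}V\subseteq x^{m-1}V\subseteq\ker(x\tilde s),$$
so equality holds throughout. The equality $x^{m-1}\tilde s^{\,m-1}V=x^{m-1}V$ shows that $s$ is onto. If $\tilde s(v)\in xV$, then $x^{m-2}v\in\ker(x\tilde s)=x^{m-1}V$, and so $v\in xV$. Thus $s$ is bijective, and hence so is $\tilde s$. For $v\in V$, the rule $ru^j\mapsto r\tilde s^{\,j}(v)$ defines the required bimodule map.
\end{proof}

If $W\in\W$, then $k\otimes_RW^\natural=G(T\otimes_AW)$ is stably semisimple. Hence $W^\natural\in\V$, and $H(W)\cong\omega(W^\natural)$ by adjunction. Put $\xi=F(\xi_R)\in\Ext^1_A(T,T)$. Translating through the adjunction, we find that $h\mapsto h\xi$ is a bijection $H(W)\to\Ext^1_A(T,T\otimes_AW)$, and that $H(W)$ carries a natural bijection $s$ with
\begin{equation}\label{sdef}
(\xi\otimes W)\,h=s(h)\,\xi .
\end{equation}
Write $\sigma$ for the operator $s$ on $H(A)=E$, so that $\xi e=\sigma(e)\xi$. It is an algebra automorphism. For $e,e'\in E$ we have
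$$(\xi\otimes W)(e\otimes W)he'=(\sigma(e)\otimes W)s(h)\xi e'=(\sigma(e)\otimes W)s(h)\sigma(e')\xi,$$
and therefore
\begin{equation}\label{semilinear}
s(ehe')=\sigma(e)s(h)\sigma(e').
\end{equation}
The $E$-bimodules with a bijection $s$ satisfying \eqref{semilinear} are the modules over a skew Laurent polynomial ring $\Gamma=E^e[s,s^{-1}]$. Thus $H$ takes $\W$ to $\Gamma$-modules.

\begin{lemma}\label{free}
The bimodule $U=X^*\otimes_RR_\infty\otimes_RX$ lies in $\W$ and is free.
\end{lemma}

\begin{proof}
Let $\eta:k\to GT$ be the unit. As $GT$ is stably semisimple, the maps $G(e)\eta$, for $e$ in a basis of $E$, give a stable isomorphism $E\otimes_kk\cong GT$. Hence
$$T\otimes_AU=F(GT\otimes_RR_\infty)\cong E\otimes_k\omega(R_\infty)\otimes_kT\in\Add T.$$
Define $\iota:\omega(R_\infty)\to H(U)$ by $\iota(v)=F((\eta\otimes R_\infty)v)$. The displayed isomorphism shows that $e\otimes v\otimes e'\mapsto e\,\iota(v)\,e'$ is a bijection $E\otimes_k\omega(R_\infty)\otimes_kE\to H(U)$. Moreover $\iota$ is obtained by applying $\omega$ to the unit $R_\infty\to U^\natural$ of \eqref{adj}, so it commutes with $s$. Thus $H(U)$ is a free $\Gamma$-module on $z=\iota(1)$.

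Given $W\in\W$ and $h\in H(W)=\omega(W^\natural)$, Lemma \ref{operator} provides a map $R_\infty\to W^\natural$ taking $1$ to $h$. Its adjoint $U\to W$ takes $z$ to $h$.
\end{proof}

\begin{lemma}\label{cover}
Let $W\in\W$ with $T\otimes_AW\in\add T$. There is a triangle $W'\to Z\to W\to W'[1]$ in $\stLrp(A,A)$ such that $Z$ is supported on $T$, $T\otimes_AZ\in\add T$, and $H(Z)\to H(W)$ is a projective cover of $E$-bimodules.
\end{lemma}

\begin{proof}
Let $\pi:P\to H(W)$ be a projective cover over $E^e$. By uniqueness of projective covers, $s$ lifts to a bijection of $P$ satisfying \eqref{semilinear}. Then $\pi$ is $\Gamma$-linear. As for any skew Laurent polynomial ring, there is an exact sequence
$$0\to P'\otimes_{E^e}\Gamma\to P\otimes_{E^e}\Gamma\to P\to0,$$
where $P'$ is $P$ twisted by an automorphism. So $P$ has projective dimension at most $1$ over $\Gamma$. Apply Lemmas \ref{realize} and \ref{free}. Coproducts of copies of $U$ are supported on $T$ by Lemma \ref{support}, and hence so is $Z$. Finally $T\otimes_AZ\in\add T$, since $P$ is finite-dimensional.
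\end{proof}

\section{Periodic stable twists}

\begin{defin}
Let $T$ be a finite-dimensional module over a self-injective algebra $A$, and let $E=\stEndo_A(T)$. A {\bf $T$-resolution} of length $n$ is a sequence of triangles
$$W_{i+1}\to Z_i\to W_i\to W_{i+1}[1]\qquad(0\leq i<n)$$
in $\stLrp(A,A)$ with $W_0=A$, such that $Z_i$ is supported on $T$, $T\otimes_AZ_i\in\add T$, and $H(Z_i)$ is a projective $E$-bimodule mapping onto $H(W_i)$. It is {\bf minimal} if these maps are projective covers. If $\Phi=-\otimes_AW_n[n]$ is an auto-equivalence of $\stMod A$, we call it a {\bf periodic stable twist} along $T$.
\end{defin}

In a $T$-resolution each $T\otimes_AW_i$ lies in $\add T$, and there is an exact sequence
\begin{equation}\label{resolution}
0\to H(W_n)\to H(Z_{n-1})\to\cdots\to H(Z_0)\to E\to0.
\end{equation}
The composite $A\to W_n[n]$ has fibre supported on $T$. It induces a natural transformation $\varepsilon:1\to\Phi$ that is invertible on $T^\perp$. We have $\varepsilon_T=0$, because $T\otimes_AZ_0\to T$ is a split epimorphism.

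The map $E\to\stEndo_A(T\otimes_AW_n)\cong\Endo_E(H(W_n))$ is the left action of $E$. If it is bijective, then the projective right module $H(W_n)$ has as many non-isomorphic indecomposable summands as $E$ has simple modules, so it is a progenerator. Therefore
\begin{equation}\label{degreezero}
\Phi\mbox{ is bijective on }\stEndo_A(T)\iff H(W_n)\mbox{ is an invertible bimodule},
\end{equation}
and in this case $\add\Phi T=\add T[n]$.

\begin{therm}\label{main}
Let $A$ be self-injective, let $R=k[x]/(x^m)$ with $m\geq2$, and let $X$ be a finite-dimensional left-right projective $(R,A)$-bimodule. Assume that $T=k\otimes_RX$ is not projective, that $\nu T\in\add T$, and that $T\otimes_AX^*$ is stably semisimple.
\begin{enumerate}
\item There are minimal $T$-resolutions of every length $n\geq1$.
\item For any such resolution, $\Phi=-\otimes_AW_n[n]$ is an auto-equivalence if and only if $\stEndo_A(T)$ is twisted $n$-periodic.
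\item In that case $\Phi$ is a stable equivalence of Morita type, it is the identity on $T^\perp$, and $\add\Phi T=\add T[n]$. For finite-dimensional $M$, the cone of $\varepsilon_M$ lies in $\thick T$.
\end{enumerate}
\end{therm}

\begin{proof}
Part (1) follows by applying Lemma \ref{cover} repeatedly. For a minimal resolution $H(W_n)\cong\Omega^n_{E^e}(E)$, so \eqref{degreezero} gives the necessity in (2).

Conversely, suppose that $H(W_n)$ is invertible. Put $\Psi=-\otimes_AW_n$ and $T'=\Psi T$. Then $\add T'=\add T$, and $\Psi$ is bijective on $\stEndo_A(T)$. By \eqref{sdef}, multiplication by $\Psi(\xi)$ is a bijection $\stHom_A(N,T')\to\Ext^1_A(N,T')$ for $N=T$. By additivity the same holds for $N=T'$. Likewise $e\mapsto\xi e$ is a bijection $E\to\Ext^1_A(T,T)$. Since $\Psi(\xi e)=\Psi(\xi)\Psi(e)$, the functor $\Psi$ is bijective on $\Ext^1_A(T,T)$.

Now $T[2]\cong T$, because $\Omega_R^2k\cong k$. Hence $\Psi$ and $\Phi$ are bijective on $\stHom_A(T,T[i])$ for all $i$, and $\Phi$ is an equivalence by Proposition \ref{criterion}. It is of Morita type by Corollary \ref{morita}. For finite-dimensional $M$, the cone of $\varepsilon_M$ is compact and lies in $\Loc T$, so it lies in $\thick T$.
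\end{proof}

\begin{coro}\label{intrinsic}
The conclusions of Theorem \ref{main} hold for every finite-dimensional non-projective module $T$ over a self-injective algebra such that $\Omega T\cong T$ and $\nu T\in\add T$ in the stable category.
\end{coro}

\begin{proof}
We may take $T$ reduced. There is then an exact sequence $0\to T\to X\to T\to0$ with $X$ projective. Let $x$ act on $X$ as the composite $X\to T\to X$. Its kernel equals its image, so $X$ is free over $R=k[x]/(x^2)$, and $k\otimes_RX\cong T$. Every $R$-module is stably semisimple.
\end{proof}

\begin{coro}\label{local}
Let $A$ be an elementary local symmetric algebra, free on both sides over $R=k[x]\cong k[t]/(t^m)$ with $m\geq2$, and let $T=A/xA$. If $E=\stEndo_A(T)$ is twisted $n$-periodic, then there is a periodic stable twist along $T$. It is of Morita type, takes $T$ to $T[n]$, and is the identity on the modules that are free over $R$.
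\end{coro}

\begin{proof}
Take $X={}_RA_A$. Then $G$ is restriction, which is adjoint to $F$ on both sides, and $T^\perp$ consists of the modules that are free over $R$. As $T$ is indecomposable, it only remains to show that $GT$ is stably semisimple. We extend the argument of \cite[Lemma 4.1]{Dug}.

The algebra $E$ is local with residue field $k$, and it is self-injective by \cite{GSS}. So its socle is one-dimensional. Let $\eta:k\to GT$ and $\zeta:GT\to k$ correspond to $1_T$ under the two adjunctions. Every stable map $k\to GT$ is $G(b)\eta$ for a unique $b\in E$, and every stable map $GT\to k$ is $\zeta G(a)$ for a unique $a\in E$. Their composite is $\lambda(ab)$, where $\lambda(e)=\zeta G(e)\eta\in k$.

Write the projection of $T$ onto its top as $\zeta G(a)$. This projection kills the image of every non-invertible endomorphism of $T$, and it splits $\eta$. Hence $a\cdot\rad E=0$ and $\lambda(a)=1$. Thus $\lambda$ is nonzero on $\soc E$, and the pairing $\lambda(ab)$ is nondegenerate. Consequently $k^{\dim E}$ is a stable summand of $GT$. Its complement receives no nonzero stable map from $k$, and so is projective.
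\end{proof}

The twists of \cite{Dug} come from minimal $T$-resolutions of lengths $1$ and $2$ in which each $Z_i$ is $A\otimes_RA$.

We next let $R$ be any self-injective algebra. Write $\z=\stEndo_{R^e}(R)$ for its stable centre. The condition $X\otimes_AX^*\in\add R$ below is a stable form of commutation.

\begin{therm}\label{central}
Let $X$ be a finite-dimensional left-right projective bimodule over self-injective algebras $R$ and $A$, and let $T=(R/\rad R)\otimes_RX$. Assume that $\nu T\in\add T$ and that $X\otimes_AX^*\in\add R$ in $\stLrp(R,R)$. Let $B$ be the endomorphism algebra of $X$ in $\stLrp(R,A)$. Suppose that there is an exact sequence
$$0\to J\to P_{n-1}\to\cdots\to P_0\to B\to0$$
of modules over $\Gamma=B^{\op}\otimes_\z B$, with each $P_i$ finitely generated projective and $J$ an invertible bimodule. Then $A$ has a stable auto-equivalence $\Phi$ of Morita type that is the identity on $T^\perp$ and satisfies $\add\Phi T=\add T[n]$.
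\end{therm}

\begin{proof}
In this proof we apply Lemma \ref{realize} to the compact object $X$ of $\stLrp(R,A)$. So $H(W)=\stHom(X,X\otimes_AW)$, which is a $\Gamma$-module.

Let $N,N'$ be finite-dimensional $R$-modules, or bimodules in $\add R$, and let $X_1,X_2\in\add X$. We claim that the map
\begin{equation}\label{kunneth}
\stHom(N,N')\otimes_\z\stHom(X_1,X_2)\to\stHom(N\otimes_RX_1,N'\otimes_RX_2),\qquad f\otimes g\mapsto f\otimes_Rg,
\end{equation}
is bijective. By additivity we may take $X_1=X_2=X$. By adjunction the map is then
$$\stHom(N,N')\otimes_\z\stHom(R,V)\to\stHom(N,N'\otimes_RV)$$
with $V=X\otimes_AX^*$. This is bijective for $V=R$, and hence for every $V\in\add R$.

Note that $B\cong\stHom(R,X\otimes_AX^*)$ is projective over $\z$, so each $P_i$ is projective as a right $B$-module. Put $U=X^*\otimes_RX$. Then $X\otimes_AU\in\add X$. Taking $N=R$ and $N'=X\otimes_AX^*$ in \eqref{kunneth} gives $H(U)\cong B\otimes_\z B$, with generator the unit $X\to X\otimes_AU$. By \eqref{adj}, $U$ is free.

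Lemmas \ref{realize} and \ref{support} now give triangles $W_{i+1}\to Z_i\to W_i\to$ with $W_0=A$, with $Z_i$ supported on $T$, and with $H(W_n)\cong J$. So $X'=X\otimes_AW_n$ satisfies $\add X'=\add X$, and $B\to\stEndo(X')$ is bijective. The functor $-\otimes_AW_n$ takes $f\otimes_Rg$ to $f\otimes_R(g\otimes W_n)$. By \eqref{kunneth} it is therefore bijective on $\stHom_A(T,T[i])$ for all $i$. Apply Proposition \ref{criterion} and Corollary \ref{morita} to $\Phi=-\otimes_AW_n[n]$.
\end{proof}

In \cite[Theorem 3.5]{LL} one has $X=A$ and a subalgebra $B_0\subset A$ that centralizes $R$ and has a periodic free bimodule resolution. It is assumed there that $B_0\otimes_kR\to A$ becomes a stable isomorphism on applying $(R/\rad R)\otimes_R-$. By Lemma \ref{reduced} this map is then a stable isomorphism of bimodules. Hence $B\cong B_0\otimes_k\z$, and the hypotheses of Theorem \ref{central} hold with $J=B$. We make no claim about the variant in \cite[\S4]{LL}.

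Over a local algebra, a stable auto-equivalence induced by a derived equivalence takes the simple module $k$ to some $\Omega^jk$ \cite[Corollary 3.9]{Dug}. This gives a general test for nontriviality.

\begin{propos}\label{nontrivial}
Let $\Phi$ be a periodic stable twist as in Theorem \ref{main}, with $A$ elementary and local. If $\dim\Omega^ik$ is not $O(i)$, then no positive power of $\Phi$ is induced by a derived equivalence.
\end{propos}

\begin{proof}
We measure an object by the dimension of its reduced part, which is subadditive on triangles. The functor $\Phi$ permutes the finitely many indecomposable summands of the shifts of $T$. So for each $C\in\thick T$, the objects $\Phi^iC[l]$ have bounded dimension. Taking for $C$ the cone of $\varepsilon_k$, we find that $\dim\Phi^ik=O(i)$.

Suppose that $\Phi^rk\cong\Omega^jk$ with $r\geq1$. We have $\dim\Omega^{-i}k=\dim\Omega^ik$, since the left and right simple modules have the same Betti numbers. Also $\dim\Omega^{i+1}k\leq\dim A\cdot\dim\Omega^ik$. If $j\neq0$, it follows that $\dim\Omega^ik=O(i)$, contrary to assumption.

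If $j=0$, consider the map $k\to\Phi^rk\cong k$ obtained by iterating $\varepsilon$. It is zero or invertible, and its cone lies in $\thick T$. If it is zero, then $k\in\thick T$ and the syzygies of $k$ are bounded. If it is invertible, then $1\to\Phi^r$ is invertible on $\thick k$, which contains $T$. This contradicts $\varepsilon_T=0$.
\end{proof}

\section{Algebras of quaternion type}

Fix $q\geq2$, and put $p=(yx)^{q-1}y$, $p'=(xy)^{q-1}x$ and $w=(xy)^q$. Let $\cO=k[\bfa,\bfb,\bfc,\bfd]$. Let $\bA$ be the $\cO$-algebra generated by $x$ and $y$, in which all words of length $2q+1$ vanish and
$$x^2=\bfa p+\bfc w,\qquad y^2=\bfb p'+\bfd w,\qquad(xy)^q=(yx)^q.$$
The words $x^2y$, $yx^2$, $xy^2$ and $y^2x$ vanish in $\bA$, being combinations of words of length at least $4q-3$. So $\bA$ is spanned by $w$ and the alternating words of length less than $2q$.

These $4q$ elements form an $\cO$-basis. Indeed, the multiplication table forced on them is that of the dihedral algebra
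$$A_0=k\langle x,y\rangle/(x^2,\,y^2,\,(xy)^q-(yx)^q),$$
except for the entries $x\cdot x$ and $y\cdot y$. It is associative because $xp=px=yp'=p'y=w$, while all other products of $p$, $p'$ or $w$ with basis words of positive length are zero.

Write $A(a,b,c,d)$ for the specialization of $\bA$ at a point of $k^4$. It is local and symmetric, a symmetrizing form being the coefficient of $w$. Over an algebraically closed field, every basic local symmetric algebra of quaternion type is isomorphic to some $A(1,1,c,d)$ \cite[III.1]{Erd}.

\begin{therm}\label{quat}
Each $A=A(a,b,c,d)$ has a stable auto-equivalence $\Theta$ of Morita type with $\dim\Theta(k)=2q-1$. It is not induced by a derived equivalence. If $b\neq0$, then $\Theta(k)\cong A/yA$.
\end{therm}

When $a=c=0$ there is a spherical stable twist attached to $x$, and when $b=d=0$ there is one attached to $y$. We glue the first of these to the dual of the second, and then extend over all of $\cO$.

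Grade $\bA$ by $\mathbb Z^2$, with $\deg x=(1,0)$ and $\deg y=(0,1)$. A monomial $\bfm\in\cO$ then has degree $-\wt\bfm$, where
$$\wt\bfa=(q-3,q),\quad\wt\bfb=(q,q-3),\quad\wt\bfc=(q-2,q),\quad\wt\bfd=(q,q-2).$$
All four weights have positive total degree, so the graded Nakayama lemma applies over $\cO$. In particular, let $M$ be a graded $\cO$-free module of finite rank over a graded $\cO$-free algebra of finite rank. If the fibre of $M$ at the origin is graded free over the fibre of the algebra, then $M$ is free.

Let $\bA'$ be defined like $\bA$, with $\bfa$ replaced by $-\bfa$. Put $\cO_1=\cO/(\bfa,\bfc)$ and $\cO_2=\cO/(\bfb,\bfd)$, and use subscripts for base change. Let $K_0$ be the kernel of $A_0\otimes_{k[x]}A_0\to A_0$. It is graded free of rank $2q-1$ on each side. It induces a stable auto-equivalence by \cite[Theorem 5.4 and \S7.1]{Dug}.

\begin{lemma}\label{branches}
For $i=1,2$ there is a graded $(\bA'_i,\bA_i)$-bimodule $K_i$, free over $\cO_i$, whose fibre at the origin is $K_0$.
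\end{lemma}

\begin{proof}
We have $\bA'_1=\bA_1$, and this algebra is free on both sides over $\cO_1[x]/(x^2)$. Let $K_1$ be the kernel of $\bA_1\otimes_{\cO_1[x]}\bA_1\to\bA_1$.

Similarly, let $K'$ be the kernel of $\bA_2\otimes_{\cO_2[y]}\bA_2\to\bA_2$. The substitution $x\mapsto-x$, $y\mapsto-y$ is an isomorphism $\theta:\bA_2'\to\bA_2$. Let $K_2$ be $\Hom_{\cO_2}(K',\cO_2)$, with the left action twisted by $\theta$.

To find its fibre at the origin, we use that $A_0$ and $k[y]$ are symmetric. The bimodule $A_0\otimes_{k[y]}A_0$ is self-dual, and the dual of multiplication takes $1$ to the Casimir element
$$C=\sum_{vu=p'}u\otimes v.$$
The sum runs over the $2q$ factorizations of the word $p'$. The words $u$ and $v$ are dual bases for the form $A_0\to k[y]$ that takes $p'$ to $1$, $w$ to $y$, and the other basis words to $0$. So the fibre of $K_2$ is $(A_0\otimes_{k[y]}A_0)/A_0C$, twisted on the left by $\theta$.

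The derivation $\partial:A_0\to K_0$ with $\partial f=f\otimes1-1\otimes f$ kills $x$. Hence $\delta=\partial y$ generates the bimodule $K_0$. Applying $\partial$ to $y^2=0$ and to $(xy)^q=(yx)^q$ gives
$$y\delta+\delta y=0,\qquad\sum_{vu=p'}\theta(u)\,\delta\,v=0.$$
Thus $u\otimes v\mapsto\theta(u)\delta v$ is a well-defined homogeneous epimorphism from the fibre of $K_2$ onto $K_0$. Both have dimension $4q(2q-1)$, so it is an isomorphism. We shift the grading of $K_2$ to give it degree zero.
\end{proof}

Call a monomial of $\cO$ \emph{mixed} if it involves one of $\bfa,\bfc$ and also one of $\bfb,\bfd$.

\begin{lemma}\label{vanishing}
If $\bfm$ is mixed, then $\Ext^2_{A_0^e}(K_0,K_0)$ vanishes in degree $\wt\bfm$.
\end{lemma}

\begin{proof}
Since $K_0$ is stably invertible, tensoring with it gives a graded isomorphism $\HH^2(A_0)\cong\Ext^2_{A_0^e}(K_0,K_0)$. In the standard bimodule resolution of $A_0$, the second syzygy is generated by the three defining relations, in degrees $(2,0)$, $(0,2)$ and $(q,q)$. The algebra $A_0$ has total degree at most $2q$, with equality only in degree $(q,q)$. So $\HH^2(A_0)$ has total degree at most $2q-2$, with equality only in degrees $(q-2,q)$ and $(q,q-2)$.

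A mixed monomial has total weight at least $4q-6$, with equality only for $\bfa\bfb$. This exceeds $2q-2$ unless $q=2$. In that case $\wt(\bfa\bfb)=(1,1)$, which is neither $(0,2)$ nor $(2,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quat}]
We first make $K=K_0\otimes_k\cO$ into a graded module over $\bA'^{\op}\otimes_\cO\bA$, using the usual obstruction calculus \cite{Ger}. Identify this algebra with $A_0^e\otimes_k\cO$ as a graded $\cO$-module. An action has the form $\sum_\bfm\rho_\bfm\bfm$, where $\rho_\bfm:A_0^e\to\Endo_k(K_0)$ is linear of degree $\wt\bfm$ and $\rho_1$ is the given action. Associativity amounts to one equation for each monomial $\bfm$, and this equation involves only the $\rho_{\bfm'}$ with $\bfm'$ dividing $\bfm$.

Lemma \ref{branches} supplies solutions for all monomials that are not mixed. Let $\bfm$ be mixed, and suppose that the equations for its proper divisors have been solved. The equation for $\bfm$ says that the Hochschild coboundary of $\rho_\bfm$ equals a certain $2$-cocycle of degree $\wt\bfm$ on $A_0^e$ with values in $\Endo_k(K_0)$. By Lemma \ref{vanishing} it can be solved. For degree reasons only finitely many $\rho_\bfm$ are nonzero. The unit acts as an idempotent that reduces to the identity, hence as the identity. This constructs $K$.

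By Nakayama's lemma, $K$ and $K^*=\Hom_\bA(K,\bA)$ are free on each side, and $K$ has rank $2q-1$. The counit $K^*\otimes_{\bA'}K\to\bA$ is onto, so its kernel is $\cO$-free. The unit $\bA'\to K\otimes_\bA K^*$ is injective at the origin, so it is injective with $\cO$-free cokernel. At the origin this kernel and cokernel are projective over the local algebra $A_0^e$, by the proof of Corollary \ref{morita}. They are therefore free over the enveloping $\cO$-algebras of $\bA$ and $\bA'$.

Now specialize at $(a,b,c,d)$. The two resulting short exact sequences split, since projective bimodules are injective. We obtain a stable equivalence of Morita type from $A(-a,b,c,d)$ to $A$, which takes $k$ to a module of dimension $2q-1$.

These two algebras are isomorphic. In characteristic $2$ they are equal. Otherwise the change of generators $x\mapsto x-\frac c2p$, $y\mapsto y-\frac d2p'$ reduces us to $c=d=0$. Then $x\mapsto(-1)^{q+1}x$, $y\mapsto(-1)^qy$ changes the sign of $a$ and fixes $b$. Composing with such an isomorphism gives $\Theta$. Every $\Omega^jk$ has dimension $\pm1$ modulo $4q$, whereas $2q-1$ is not of this form. So $\Theta$ is not induced by a derived equivalence.

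Finally, consider $M=K/(xK+yK)$. It is $\cO$-free, and its fibre at the origin is $k\otimes_{A_0}K_0\cong\rad(A_0/xA_0)$. So $M$ has an $\cO$-basis in degrees $(i,i+1)$ for $0\leq i<q$ and $(i,i)$ for $0<i<q$. It is generated over $\bA$ by the basis element $v$ of degree $(0,1)$.

If $vy\neq0$, then $(0,2)+\wt\bfm$ is one of these degrees for some monomial $\bfm$. Comparing total degrees gives $\bfm\in\{1,\bfa,\bfb\}$. But none of $(0,2)$, $(q-3,q+2)$ and $(q,q-1)$ occurs. Hence $vy=0$, and $\Theta(k)$ is a quotient of $A/yA$. If $b\neq0$, then $yA$ is spanned by $p'$ and the $2q$ nonzero alternating words beginning with $y$. So $\dim A/yA=2q-1$, and $\Theta(k)\cong A/yA$.
\end{proof}

Suppose that $A$ is the group algebra of a generalized quaternion $2$-group over an algebraically closed field of characteristic $2$. Since $\stEndo_A(\Theta(k))\cong k$, the module $\Theta(k)$ is endo-trivial \cite{Car}. The group of endo-trivial modules is $\mathbb Z/4\oplus\mathbb Z/2$, with $\Omega k$ of order $4$ \cite{CT}. It is therefore generated by $\Omega k$ and $\Theta(k)$. By \cite{Lin}, $\Theta$ agrees with $-\otimes_k\Theta(k)$ up to an automorphism of $A$. This supplies the case left open in \cite{Dug} and \cite{LL}.

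\section{Examples and questions}

\subsection{Twists without commutation}
Let $m\geq2$ and $l\geq1$, and let $\lambda\in k$ satisfy $\lambda^{m-1}=\lambda^l=1$. Put
$$N=k\langle x,y\rangle/(x^m,\,y^{l+1},\,yx-\lambda xy),\qquad R=k[x]\subset N.$$
Let $A=N\oplus Rz_1R\oplus Rz_2R$, where each $Rz_iR$ is a free $R$-bimodule annihilated by $y$ on both sides. For $0\leq j<m$, set $z_ix^jz_{i'}=y^l$ if $i=i'$ and $j=m-1$, and set it equal to zero otherwise. Since $y^l$ is central in $N$ and annihilates each $Rz_iR$, this defines an associative local algebra. The coefficient of $x^{m-1}y^l$ is a symmetrizing form.

For $T=A/xA$ we have $T_R\cong k^{l+1}\oplus R^2$, and $\stEndo_A(T)\cong k[\psi]/(\psi^{l+1})$ with $\psi$ induced by $y$. Corollary \ref{local} gives a twist with $n=2$. The subalgebra $k\oplus kz_1\oplus kz_2$ has radical square zero and is a retract of $A$. Hence $\dim\Ext^i_A(k,k)\geq2^i$, and by Proposition \ref{nontrivial} no positive power of the twist comes from a derived equivalence.

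With $\lambda=1$ this gives nontrivial examples for all $m$ and $l$; examples with $m\neq l+1$ were asked for in \cite[\S7.4]{Dug}. Suppose instead that $\lambda\neq1$. If $f\in A$ induces a generator of $\stEndo_A(T)$, then $y$ has nonzero coefficient in $f$, and so $xy$ has nonzero coefficient in $fx-xf$. Thus neither \cite[Theorem 6.2]{Dug} nor \cite[Theorem 3.5]{LL} applies to $R\subset A$.

\subsection{Stable bricks}
Let $A$ be any symmetric algebra, and let $M$ be a module with $\stEndo_A(M)=k$ and $\Omega^2M\cong M\not\cong\Omega M$. By Auslander--Reiten duality, the stable maps between $M$ and $\Omega M$ form a one-dimensional space in each direction. Their composites vanish, since $M\not\cong\Omega M$. So $\stEndo_A(M\oplus\Omega M)$ is the self-injective Nakayama algebra with two simple modules and radical square zero, which is twisted $1$-periodic. By Corollary \ref{intrinsic}, every such $M$ gives a stable auto-equivalence of Morita type by a single cone.

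\subsection{Subalgebras with two generators}
One would like Theorem \ref{main} to hold for every local symmetric algebra $R$, which would remove the commutation hypothesis altogether. This is false.

Let $k$ have characteristic $0$, and let $E=k[y]/(y^4)$. Put $f_1=y+y^2$ and $f_2=y+y^3$. In $k[y]$ we have
\begin{equation}\label{compose}
f_2(f_1)=y+y^2+y^3+3y^4+\cdots,\qquad f_1(f_2)=y+y^2+y^3+2y^4+\cdots .
\end{equation}
So the automorphisms $\sigma_i:y\mapsto f_i$ of $E$ commute. Let $R=k[x_1,x_2]/(x_1^2,x_2^2)$, and let $A=R\otimes_kE$ with $ex_i=x_i\sigma_i(e)$ for $e\in E$.

The algebra $A$ is local with simple socle, hence self-injective, and it is free over $R$ on both sides. The module $T=k\otimes_RA=E$ is semisimple over $R$. We have $\nu T\cong D(x_1x_2E)\cong T$. Finally $\stEndo_A(T)=E$, which is $2$-periodic.

\begin{propos}\label{counter}
There is no periodic stable twist along this module $T$, of any length.
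\end{propos}

\begin{proof}
The algebra $\Ext^*_R(k,k)$ is generated by the classes $\xi_1,\xi_2$ dual to $x_1,x_2$, subject to $\xi_1\xi_2+\xi_2\xi_1=0$. We use the same names for the induced classes in $\Ext^1_A(T,T)$. They satisfy $\xi_ie=\sigma_i(e)\xi_i$.

For $W\in\W$ and $r\geq1$, adjunction gives $\Ext^r_A(T,T\otimes_AW)=H(W)\otimes_k\Ext^r_R(k,k)$. So there are natural operators $s_{ij}$ on $H(W)$ with $(\xi_i\otimes W)h=\sum_js_{ij}(h)\xi_j$. As in \eqref{semilinear}, they satisfy $s_{ij}(ehe')=\sigma_i(e)s_{ij}(h)\sigma_j(e')$. Taking the coefficient of $\xi_1\xi_2$ in $((\xi_1\xi_2+\xi_2\xi_1)\otimes W)h=0$ gives
\begin{equation}\label{manin}
s_{11}s_{22}-s_{22}s_{11}=s_{12}s_{21}-s_{21}s_{12}.
\end{equation}

Suppose that a $T$-resolution of length $n$ gives a twist. By \eqref{degreezero}, $J=H(W_n)$ is invertible, and by \eqref{resolution} it is stably isomorphic to $\Omega^n_{E^e}(E)$. For odd $n$ the latter is reduced of dimension $12$. So $n=2r$, and comparison with the minimal resolution identifies $J$ with $E$.

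Applying $s_{12}$ and $s_{21}$ to $y\cdot1=1\cdot y$ shows that $f_1-f_2$ annihilates $s_{12}(1)$ and $s_{21}(1)$. So both elements lie in $y^2E$, and the right side of \eqref{manin} vanishes on $J$. Putting $v_i=s_{ii}(1)$, we obtain
\begin{equation}\label{commute}
\sigma_1(v_2)v_1=\sigma_2(v_1)v_2.
\end{equation}

On the other hand, $s_{ii}$ is a semilinear chain map on \eqref{resolution} lifting $\sigma_i$. By the comparison theorem, its action on $J$ is determined up to a map factoring through a projective bimodule. Such a map changes $v_i$ by a multiple of $y^3$.

We compute one lift on the minimal resolution. Its terms are $k[y_1,y_2]/(y_1^4,y_2^4)$, and its differentials are alternately $y_1-y_2$ and $(y_1^4-y_2^4)/(y_1-y_2)$. Put $g_i=(f_i/y)^4$. Then $\sigma_i$ lifts to the semilinear chain map that takes the generators in degrees $2j$ and $2j+1$ to
$$g_i(y_1)^j\qquad\mbox{and}\qquad g_i(y_1)^j\,\frac{f_i(y_1)-f_i(y_2)}{y_1-y_2}.$$
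Hence $v_i\in g_i^r+ky^3$. The multiples of $y^3$ change both sides of \eqref{commute} by the same amount. By \eqref{compose}, the difference of the two sides is therefore
$$\bigl(f_2(f_1)/y\bigr)^{4r}-\bigl(f_1(f_2)/y\bigr)^{4r}=4r\,y^3\neq0,$$
a contradiction.
\end{proof}

\subsection{Discussion and open questions}
The algebra in Proposition \ref{counter} is only claimed to be self-injective, and the proof uses characteristic zero. We do not know whether the commutation hypothesis in Theorem \ref{central} can be replaced by stable semisimplicity of $GT$ when $A$ is symmetric, or in positive characteristic if longer resolutions are allowed.

The converse in Theorem \ref{main} and Proposition \ref{counter} both concern functors that arise from $T$-resolutions. They do not classify all stable auto-equivalences that are the identity on $T^\perp$. Finally, the functor $\Theta$ of Section 6 is obtained by deformation, rather than by the quadruple cone suggested in \cite[\S7.4]{Dug}. It would be interesting to know whether it is itself a periodic stable twist.

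\end{document}
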